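\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\tilde\omega}

\title{Global generalized solutions of the one-dimensional kinetic granular media equation by a hard rod approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global in time generalized solutions of the one-dimensional kinetic equation of granular media, starting from any compactly supported probability measure. The interaction potential may be $|v|^\gamma$ for any $\gamma>2$, which includes the physical cubic case. The solutions are limits, for all times, of systems of inelastic particles, and they solve the equation weakly wherever the spatial density has no atom. For $\gamma\ge3$ and bounded data, all generalized solutions coincide as long as one of them stays bounded. For the cubic potential, uniqueness fails for some measure data, even among limits of the particle system.
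\end{abstract}

\textbf{Keywords:} Kinetic models of granular media, quasi-elastic limit, hard rods, compensated compactness, weak-strong uniqueness.

\smallskip
\textbf{AMS Subject Classifications:} 35Q70, 35D30, 82C22, 82C40.

\section{Introduction}

The equation
\begin{equation}\label{kin}
\partial_t f+v\,\partial_x f=\partial_v\big(f\,(W'\star_v f)\big),\quad (t,x,v)\in\R_+\times\R\times\R,\quad f|_{t=0}=f_0,
\end{equation}
goes back to McNamara and Young \cite{MY} and to Benedetto, Caglioti and Pulvirenti \cite{BCP}. It is meant to describe, as $N\to\infty$, a system of $N$ particles of mass $1/N$ with nearly elastic collisions. Write $W'(r)=r\,\omega(r)$. Two particles which meet with relative speed $r$ pass through each other, and each is slowed down by $\omega(r)/N$. A constant restitution coefficient corresponds to the cubic potential $W(v)=\sigma|v|^3/3$, that is, to $\omega(r)=\sigma|r|$.

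The Cauchy theory of \eqref{kin} is far less developed than that of its spatially homogeneous version. In the cubic case, classical solutions exist locally in time, and globally under a smallness condition \cite{BCP}. Agueh \cite{A} obtained local weak solutions for more general potentials. Agueh, Carlier and Illner \cite{ACI} proved an a priori entropy bound when $W''$ vanishes at least quadratically at the origin, which excludes the cubic case. Carrillo, Shu, Wang and Xu \cite{CSWX} studied possible singularities by numerical and heuristic arguments. For the related inelastic Boltzmann equation we refer to \cite{BP,JR} and to the survey \cite{CHMR}. The only global result for large data we know of for \eqref{kin} is due to Agueh and Carlier \cite{AC}, and it is the starting point of this work. They treat $W(v)=v^2/2$. In that case $v+G$ is a first integral, $G$ being the distribution function of the spatial density, and this leads to a well-posed gradient flow. No such first integral is available for other potentials.

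As stressed in \cite{AC}, the obstacle is that the right-hand side of \eqref{kin} is quadratic and local in $x$. It makes no sense for a measure, and the natural estimates do not prevent concentration. At the particle level, infinitely many collisions may occur in finite time \cite{BC}.

In this paper we only assume that
\begin{equation}\label{H}
\omega \text{ is even, continuous and nonnegative, and } \omega(0)=0,
\end{equation}
and that $f_0$ is a compactly supported probability measure on $\R\times V$, where $V:=[-R,R]$. This covers $W(v)=|v|^\gamma/\gamma$ for all $\gamma>2$. We introduce a notion of generalized solution and prove three results.
\begin{itemize}
\item \emph{Global existence and derivation} (Theorem \ref{exist}). Generalized solutions exist for all times and all $f_0$. Every sequence of particle systems approximating $f_0$ has a subsequence which converges to one of them on the whole time axis. Away from the atoms of the spatial density, they solve \eqref{kin} weakly (Proposition \ref{weak}).
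\item \emph{Weak-strong uniqueness} (Theorem \ref{unique}). If $\omega$ is locally Lipschitz ($\gamma\ge3$) and $f_0$ is bounded, all generalized solutions coincide until their $L^\infty$ norm blows up, if it ever does. In particular they agree with the classical solution as long as it exists.
\item \emph{Sharpness} (Theorem \ref{nonunique}). For the cubic potential with $\sigma$ small, there is a measure $f_0$ with smooth spatial density from which the particle system has two different limits. So the unconditional uniqueness found in \cite{AC} has no counterpart in the physical case.
\end{itemize}

The idea is to add $G$ to the position instead of the velocity. This is the classical correspondence between point particles and hard rods \cite{P,BDS}, and it turns a Dirac mass into an interval of closely packed rods. We also stretch time so that collisions occur at a bounded rate, as in the graph completions of \cite{BR}. The extra time needed is finite, thanks to Bony's functional \cite{B}, which was used for granular media in \cite{BP,ACI,JR}. In the new variables the collision term acts like the congestion pressure of \cite{BBCR}, and it is determined by a div-curl product in the spirit of \cite{T,An}. The uniqueness proof rests on a localized, approximate version of the first integral of \cite{AC}. We use it to propagate a density bound at a fixed small scale, a device familiar from mean-field limits \cite{HJ}.

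Section \ref{s2} contains the reformulation and the definition of solutions. Section \ref{s3} develops a chain rule for them and returns to \eqref{kin}. Existence is proved in section \ref{s4}. Section \ref{s5} deals with uniqueness and its failure, and ends with some remarks.

\section{Hard rods and generalized solutions}\label{s2}

\subsection{Reformulation for classical solutions}\label{classical}

Let $f$ be a compactly supported $C^1$ solution, $\rho:=\int f\dd v$ and $G(t,x):=\int_{-\infty}^x\rho$. Set
\[z:=x+G(t,x),\qquad \kappa(t,z,v):=\frac{f(t,x,v)}{1+\rho(t,x)},\qquad n:=\int\kappa\dd v<1 .\]
Along a characteristic we have $\dot z=v+\int(v-u)f(t,x,u)\dd u$. Since $f=\kappa/(1-n)$, equation \eqref{kin} becomes
\begin{equation}\label{rods}
\partial_t\kappa+\partial_z\Big(v\kappa+\frac{\kappa}{1-n}\int(v-u)\kappa(u)\dd u\Big)=\partial_v\Big(\frac{\kappa\,(W'\star_v\kappa)}{1-n}\Big).
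\end{equation}
The left-hand side is the kinetic equation of elastic hard rods. We now change time, $t=T(\tau)$, and collect the singular terms in
\[\lambda(\tau,z,v,u):=\dot T\,\frac{(v-u)^2\kappa(v)\kappa(u)}{2(1-n)},\qquad\text{with $T$ fixed by }\ \dot T+\iiint\lambda\dd z\dd v\dd u=1 .\]
For functions $\phi(v)$, $\psi(v)$ and $g(v,u)$ we write
\[\kappa^\phi:=\int\phi\,\kappa\dd v,\qquad \lambda^g:=\iint g\,\lambda\dd v\dd u,\]
\[\widehat g(v,u):=\frac{g(v,u)-g(u,v)}{v-u},\qquad [\phi,\psi](v,u):=\frac{\phi(v)\psi(u)-\phi(u)\psi(v)}{v-u}.\]
Difference quotients are always extended to $v=u$ by continuity. Multiplying \eqref{rods} by $\phi(v)$, integrating and symmetrizing gives
\begin{equation}\label{bal}
\partial_\tau\kappa^\phi+\partial_zJ^\phi=S^\phi,\qquad J^\phi:=\dot T\kappa^{v\phi}+\lambda^{[\phi,1]},\qquad S^\phi:=-\lambda^{\omega(v-u)[\phi',1]} .
\end{equation}
Moreover $(1-n)J^\phi=\dot T(\kappa^{v\phi}-\kappa^\phi\kappa^v)$, from which we get
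\begin{equation}\label{clos}
\kappa^\psi J^\phi-\kappa^\phi J^\psi=\lambda^{[\phi,\psi]} .
\end{equation}
The denominator $1-n$ has disappeared from \eqref{bal}--\eqref{clos}. The only difficulty left is the product in \eqref{clos} when $\lambda$ is a measure.

\subsection{A div-curl product}

Fix a smooth even probability density $\eta$ supported in $[-1,1]$, and set $\eta_\ell:=\ell^{-1}\eta(\cdot/\ell)$. Convolution with $\eta_\ell$ always acts on the space variable.

We call \emph{balance law} a triple $(k,J,S)$ which satisfies $\partial_\tau k+\partial_zJ=S$ in the sense of distributions on $(0,\infty)\times\R$, where
\begin{itemize}
\item $k$ is a bounded function,
\item $J=J_\tau\dd\tau$ and $S=S_\tau\dd\tau$, with $J_\tau$, $S_\tau$ signed measures in $z$ whose total variations are bounded in $\tau$,
\item the supports are bounded in $z$, locally uniformly in $\tau$.
\end{itemize}
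Set $\Phi(\tau,z):=\int_{-\infty}^zk$ and $\Sigma(\tau,z):=S_\tau((-\infty,z])$, so that $\partial_\tau\Phi=\Sigma-J$. The function $\eta_\ell\star\Phi$ is within $O(\ell)$ of $\Phi$, and its $\tau$-derivative is $O(1/\ell)$. Hence $\Phi$ is H\"older continuous of exponent $1/2$ on $[0,\infty)\times\R$, with a constant depending only on the above bounds. In particular we may take $k$ weakly continuous in $\tau$. By mollification, if $\xi(\tau,z)$ is locally Lipschitz and $\partial_z\xi$ is continuous, then
\begin{equation}\label{test}
\frac{\mathrm d}{\mathrm d\tau}\int\xi k\dd z=\int\partial_\tau\xi\,k\dd z+\int\partial_z\xi\dd J_\tau+\int\xi\dd S_\tau .
\end{equation}

\begin{lem}\label{divcurl}
Let $(k,J,S)$ and $(\tilde k,\tilde J,\tilde S)$ be balance laws. The measures $(\eta_\ell\star\tilde k)J-k\,(\eta_\ell\star\tilde J)$ have total variation in $z$ bounded uniformly in $\tau$ and $\ell$. As $\ell\to0$ they converge weakly to a limit, denoted $\tilde kJ-k\tilde J$, which is the usual expression when $J$ and $\tilde J$ are locally integrable. If two sequences of balance laws with uniform bounds converge weakly, then so do their products, to the product of the limits.
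\end{lem}

\begin{proof}
The bound and the statement on integrable fluxes are clear. For $\chi\in C_c^\infty((0,\infty)\times\R)$, apply \eqref{test} to $\xi=\chi\,(\eta_\ell\star\tilde\Phi)$ and let $\ell\to0$. This shows that the limit exists and that
\[\langle\tilde kJ-k\tilde J,\chi\rangle=-\iint\tilde\Phi\,\big(k\,\partial_\tau\chi+J\,\partial_z\chi+S\chi\big)-\iint\chi k\tilde\Sigma .\]
By Fubini's theorem the last integral equals $\iint\Gamma\dd\tilde S$, where
\[\Gamma(\tau,z):=\int_z^\infty\chi k\dd z'=-\chi\Phi-\int_z^\infty\partial_z\chi\,\Phi\dd z'.\]
Along weakly convergent sequences, $\Phi$ and $\tilde\Phi$ converge locally uniformly by the H\"older bound, and hence so does $\Gamma$. Each term therefore pairs a uniformly convergent sequence of continuous functions with a weakly convergent sequence of measures.
\end{proof}

\subsection{Generalized solutions}

\begin{defi}\label{def}
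A generalized solution of \eqref{kin} is a triple $(T,\kappa,\lambda)$ such that:
\begin{enumerate}
\item $T:\R_+\to\R_+$ is nondecreasing and $1$-Lipschitz, with $T(0)=0$;
\item $(\kappa_\tau)_{\tau\ge0}$ is a weakly continuous curve of probability measures on $\R\times V$, whose first marginals have a density $n\le1$;
\item $\lambda=\lambda_\tau\dd\tau$, where $\lambda_\tau$ is a nonnegative measure on $\R\times V^2$, symmetric in $(v,u)$, of mass $1-\dot T(\tau)$;
\item the supports of $\kappa_\tau$ and $\lambda_\tau$ are bounded, locally uniformly in $\tau$;
\item for all $\phi,\psi\in C^2(V)$, \eqref{bal} holds in the sense of distributions and \eqref{clos} holds in the sense of Lemma \ref{divcurl}.
\end{enumerate}
Let $\Phi^\phi$ and $\Sigma^\phi$ be the primitives associated with the balance law \eqref{bal}, and set
\[X(\tau,z):=z-\Phi^1(\tau,z),\qquad \mu_\tau:=(X,v)_\#\kappa_\tau .\]
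The solution starts from $f_0$ if $\mu_0=f_0$. Its value at time $t$ is $f_t:=\mu_{\tau(t)}$, where $\tau(t):=\min T^{-1}(t)$.
\end{defi}

We shall see in \eqref{bony} that $T$ is onto, so $f_t$ is defined for all $t\ge0$. It is left continuous in $t$, and $\rho_t$ denotes its spatial marginal. The map $X(\tau,\cdot)$ is nondecreasing. An atom of $\rho_t$ of mass $m$ is the image of an interval of length $m$ on which $n=1$, so $\kappa$ remembers the order of the particles inside a Dirac mass. An interval on which $T$ is constant describes an instantaneous sequence of collisions.

The functions $[\phi,\psi]$ span all symmetric polynomials. Thus \eqref{clos} determines $\lambda$ from the densities and the fluxes, and the definition contains no defect measure.

\begin{rem}
As an example, consider a stream of flux $j$ and velocity $w(z)>0$ crossing a Dirac mass at rest. On the corresponding interval of $z$, take $\kappa=\delta_0$ and $\lambda=\frac12jw(\delta_{(w,0)}+\delta_{(0,w)})+p(z)\delta_{(0,0)}$. Then \eqref{clos} holds, and \eqref{bal} reduces to $w'=-\omega(w)$ and $p'=j\omega(w)$. In the cubic case, crossing a mass $m$ multiplies the velocity by $e^{-\sigma m}$. The diagonal part $p$ of $\lambda$ is the pressure inside the cluster.
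\end{rem}

\section{A calculus for generalized solutions}\label{s3}

In this section $(T,\kappa,\lambda)$ is any generalized solution.

\subsection{A chain rule}

An \emph{observable} is a function
\[\Psi(\tau,z,v)=h\big(\tau,X(\tau,z),v,\Phi^{\phi_1}(\tau,z),\dots,\Phi^{\phi_m}(\tau,z)\big).\]
Here $\phi_j\in C^2(V)$, the function $h(\tau,x,v,p)$ is smooth in $(x,v,p)$, and $h$ and all its derivatives in these variables are locally Lipschitz in $(\tau,x,v,p)$. We set
\begin{align*}
D\Psi&:=\partial_\tau h+\dot T\,v\,\partial_xh+\sum_j\Sigma^{\phi_j}\,\partial_{p_j}h,\\
E\Psi(v,u)&:=\sum_j\phi_j(u)\,\partial_{p_j}h-\omega(v-u)\,\partial_vh,
\end{align*}
the derivatives of $h$ being evaluated at the velocity $v$. One may think of $D\Psi$ as the variation of $\Psi$ along a particle between its collisions, and of $E\Psi$ as its variation when the particle overtakes a unit mass of velocity $u$. Both $D$ and $E$ obey the product and chain rules.

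\begin{lem}\label{chain}
For every observable, $\tau\mapsto\int\Psi\dd\kappa_\tau$ is locally Lipschitz and
\begin{equation}\label{master}
\frac{\mathrm d}{\mathrm d\tau}\int\Psi\dd\kappa_\tau=\int D\Psi\dd\kappa_\tau+\int\widehat{E\Psi}\dd\lambda_\tau .
\end{equation}
\end{lem}

\begin{proof}
Both sides are linear in $h$. After a cut-off, we can expand $h$ in a Fourier series in $v$, which converges together with all the derivatives involved. So we may assume $h=\chi(\tau,x,p)\psi(v)$. Apply \eqref{test} to the balance law of $\psi$, with
\[\xi=\chi\big(\tau,z-\eta_\ell\star\Phi^1,\eta_\ell\star\Phi^{\phi_1},\dots,\eta_\ell\star\Phi^{\phi_m}\big).\]
Set $P_\ell^\phi:=(\eta_\ell\star\kappa^\phi)J^\psi-\kappa^\psi(\eta_\ell\star J^\phi)$. Since $\Sigma^1=0$, we find
\[\frac{\mathrm d}{\mathrm d\tau}\int\xi\kappa^\psi=\int\partial_\tau\chi\,\kappa^\psi+\chi S^\psi+\partial_x\chi\,(J^\psi-P^1_\ell)+\sum_j\partial_{p_j}\chi\,\big(\kappa^\psi\,\eta_\ell\star\Sigma^{\phi_j}+P_\ell^{\phi_j}\big).\]
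We integrate in $\tau$ and let $\ell\to0$. The arguments of $\chi$ converge uniformly, and $P^\phi_\ell$ converges weakly to $\lambda^{[\psi,\phi]}$ by \eqref{clos}. Since $J^\psi-\lambda^{[\psi,1]}=\dot T\kappa^{v\psi}$, the limit is \eqref{master}.
\end{proof}

When $h$ does not depend on $p$, \eqref{master} reads
\begin{equation}\label{phys}
\frac{\mathrm d}{\mathrm d\tau}\int h\dd\mu_\tau=\int(\partial_\tau h+\dot Tv\,\partial_xh)\dd\mu_\tau-\int\omega(v-u)\frac{\partial_vh(\tau,X,v)-\partial_vh(\tau,X,u)}{v-u}\dd\lambda_\tau .
\end{equation}
So momentum is conserved and kinetic energy does not increase. Taking $h$ independent of $v$ shows that the spatial marginal of $\mu_\tau$ is $\rho_{T(\tau)}$, and that $\rho_t$ moves with speed at most $R$. For $\Psi=v\Phi^1$ we have $D\Psi=0$ and $\widehat{E\Psi}=1$, which gives Bony's estimate
\begin{equation}\label{bony}
0\le\tau-T(\tau)=\int_0^\tau\|\lambda_s\|\dd s\le2R .
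\end{equation}

We shall use localized versions of $\Phi^\phi$. Let $H_\ell(x):=\int_{-\infty}^x\eta_\ell$. For $\phi$ smooth and $y\in\R$, set
\begin{equation}\label{beta}
c^\phi:=\int\beta\,\phi(u')\dd\kappa_\tau(z',u'),\qquad\beta:=\one_{z'\le z}-H_\ell\big(y-X(\tau,z')\big).
\end{equation}
Then $|\beta|\le1$, and $\beta=0$ unless $X(\tau,z')$ lies in the convex hull of $X(\tau,z)$ and $y\pm\ell$. We make one of two choices for $y$:
\begin{itemize}
\item $y=X(\tau,z)$, in which case we put $w:=v$;
\item $y=x_0(\tau)$, a curve with $\dot x_0=\dot Tv_0$, in which case we put $w:=v_0(\tau)$.
\end{itemize}
In both cases $c^\phi=\Phi^\phi-\int H_\ell(y-x')\phi(u')\dd\mu_\tau(x',u')$ is an observable, and \eqref{phys} gives
\begin{equation}\label{Dc}
Ec^\phi=\phi(u),\qquad Dc^\phi=-\dot T\int\eta_\ell(y-x')(w-u')\phi(u')\dd\mu_\tau(x',u')+\int\beta\dd S^\phi_\tau(z').
\end{equation}

\subsection{Back to the kinetic equation}

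\begin{prop}\label{weak}
Let $U$ be a relatively open subset of $\R_+\times\R$ such that $\rho_t(\{x\})=0$ for all $(t,x)\in U$. Then for every $h\in C_c^\infty(U\times\R)$,
\begin{multline*}
\int h(0,\cdot)\dd f_0+\int_0^\infty\!\!\int(\partial_th+v\,\partial_xh)\dd f_t\dd t\\
=\lim_{\ell\to0}\int_0^\infty\!\!\iint\partial_vh(t,x,v)\,W'(v-u)\,\eta_\ell(x-y)\dd f_t(x,v)\dd f_t(y,u)\dd t .
\end{multline*}
In particular, on any open set of $(t,x)$ where $f$ is a bounded function, it solves \eqref{kin} in the sense of distributions.
\end{prop}

\begin{proof}
For $g=g(t,x,v,u)$, set
\[\langle g\rangle_\ell:=\int_0^\infty\!\!\iint g(t,x,v,u)\,(v-u)\,\eta_\ell(x-y)\dd f_t(x,v)\dd f_t(y,u)\dd t .\]
Fix a compact set $U'\subset U$, and let $m(\ell)$ be the supremum of $\rho_t([x-2\ell,x+2\ell])$ over $(t,x)\in U'$. These masses are upper semicontinuous in $(t,x)$ and decrease to $0$ as $\ell\to0$. Hence $m(\ell)\to0$ by Dini's theorem.

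Let $\chi(t,x)$ be smooth and supported in $U'$, and let $\phi,\psi$ be polynomials. Apply Lemma \ref{chain} to $\Psi=\chi(T,X)\phi(v)c^\psi$, with $y=X$ in \eqref{beta}. All terms containing the factor $c^\psi$ are $O(m(\ell))$. So is the term containing $\int\beta\dd S^\psi_\tau$, as one sees by integrating first in $z$. By \eqref{Dc}, what remains is
\begin{equation}\label{lim1}
\langle\chi\,\phi(v)\psi(u)\rangle_\ell=\int\chi(T,X)\,[\phi,\psi]\dd\lambda+O(m(\ell)).
\end{equation}

Next, let $g$ be Lipschitz in $x$ and supported over $U'$. Exchanging the two particles, and using that $|x-y|\,\eta_\ell(x-y)$ is bounded, we get
\begin{equation}\label{lim2}
\langle g\rangle_\ell=L_\ell(\widehat g)+O(m(\ell)),\qquad L_\ell(b):=\tfrac12\langle(v-u)b\rangle_\ell .
\end{equation}
The functionals $L_\ell$ are nonnegative. By \eqref{lim1} and \eqref{lim2}, $L_\ell(b)\to\int b(T,X,v,u)\dd\lambda$ for $b=\chi\,[\phi,\psi]$. Since $[v,1]=1$, they are locally bounded over $U$. By density, the convergence extends to all continuous $b$ which are symmetric in $(v,u)$ and compactly supported over $U$. We conclude by taking $g=\omega(v-u)\,\partial_vh(t,x,v)$ in \eqref{lim2} and applying \eqref{phys} to $h(T(\tau),x,v)$.
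\end{proof}

\section{Existence by the particle approximation}\label{s4}

\subsection{The particle system}

As usual, we avoid inelastic collapse by making very slow collisions elastic. Fix thresholds $\eps_N>0$ with $\eps_N\to0$, set $\omega_N(r):=\omega(r)\one_{r\ge\eps_N}$, and assume that
\begin{equation}\label{alpha}
\alpha_N:=\sup_{0<r\le2R}\frac{\omega_N(r)}{Nr}\to0 .
\end{equation}
This holds if $N\eps_N\to\infty$. If $\omega$ is locally Lipschitz, it holds however small $\eps_N$ is. By \eqref{H}, $\omega_N\to\omega$ uniformly on $(0,2R]$. We take $N$ so large that $\alpha_N\le1/2$.

The particles $x_1\le\dots\le x_N$ have velocities $v_i\in V$ and move freely, except that when $x_i=x_{i+1}$ and $v:=v_i>u:=v_{i+1}$,
\begin{equation}\label{rule}
(v_i,v_{i+1})\text{ is replaced by }(u+\delta,v-\delta),\qquad\delta:=\frac{\omega_N(r)}N,\quad r:=v-u .
\end{equation}
If several pairs are in this situation at the same time, the rule is applied to one pair after another, in any order, until none is left. We write $f^N_t$ for the empirical measure.

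\begin{lem}
The velocities stay in $V$ and the total number of collisions is finite. In particular the dynamics is defined for all times.
\end{lem}

\begin{proof}
Since $\delta\le r/2$, the new velocities lie in $[u,v]$. Each collision increases the bounded quantity $\sum_iiv_i$ by $r-\delta\ge r/2$, so only finitely many collisions have $r\ge\eps_N$. Every other collision is an exchange of velocities, which lowers the number of inversions in the list $(v_i)$ by one.
\end{proof}

\subsection{Discrete balance laws}

We replace particle $i$ by the rod $I_i:=[x_i+\frac{i-1}N,x_i+\frac iN]$, and we define $(T_N,\kappa_N,\lambda_N)$ as follows.

During free flights, $\dot T_N=1$, $\lambda_N=0$ and $\kappa_N=\sum_i\one_{I_i}(z)\dd z\otimes\delta_{v_i}$.

For each collision \eqref{rule}, we insert an interval of $\tau$ of length $r/N^2$. On it, $\dot T_N=0$, the measure $\kappa_N$ interpolates linearly between its values before and after the collision, and
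\[\lambda_{N,\tau}:=\Delta(z)\dd z\otimes\tfrac12\big(\delta_{(v,u)}+\delta_{(u,v)}\big).\]
Here $\Delta$ is the tent function with slope $N^2$ on $I_i$ and $-N^2$ on $I_{i+1}$, so that $\int\Delta=1$.

This triple satisfies items 1--4 of Definition \ref{def}. The associated map $X_N$ equals $x_i$ on $I_i$, so $f^N_t=\mu_{N,\tau}$ for some $\tau$ with $T_N(\tau)=t$.

\begin{lem}\label{discrete}
Assume that the initial positions are bounded independently of $N$. For $\phi\in C^2(V)$ there are balance laws $(\kappa_N^\phi,J_N^\phi,S_N^\phi)$, with bounds independent of $N$ and locally integrable fluxes, such that
\[J_N^\phi-\dot T_N\kappa_N^{v\phi}-\lambda_N^{[\phi,1]},\qquad S_N^\phi+\lambda_N^{\omega[\phi',1]},\qquad \kappa_N^\psi J_N^\phi-\kappa_N^\phi J_N^\psi-\lambda_N^{[\phi,\psi]}\]
tend to $0$ in the sense of distributions, for all $\phi,\psi\in C^2(V)$.
\end{lem}

\begin{proof}
During free flights take $J_N^\phi=\kappa_N^{v\phi}$ and $S_N^\phi=0$. The three expressions then vanish, the last one because only one velocity is present at almost every $z$. During a collision, the balance law holds with
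\[J_N^\phi:=\frac{\phi(v)-\phi(u+\delta)}r\,\Delta,\qquad S_N^\phi:=\frac{N^2}r\big(\phi(u+\delta)+\phi(v-\delta)-\phi(u)-\phi(v)\big)\one_{I_{i+1}} .\]

Since $\delta/r\le\alpha_N$, we have $J_N^\phi=\big([\phi,1](v,u)+O(\alpha_N)\big)\Delta$. This settles the first expression.

The function $S_N^\phi$ has constant sign, and
\[\int S_N^\phi\dd z=-\frac Nr\int_0^\delta\big(\phi'(v-s)-\phi'(u+s)\big)\dd s=-\omega_N(r)\big([\phi',1](v,u)+O(\alpha_N)\big).\]
Thus $S_N^\phi$ and $-\lambda_N^{\omega[\phi',1]}$ are uniformly bounded measures, carried by the same interval of length $2/N$, whose integrals differ by $o(1)$ uniformly. This settles the second expression.

Finally, at each point of $I_i\cup I_{i+1}$, the pair $(\kappa_N^\phi,\kappa_N^\psi)$ is within $O(\delta)$ of a convex combination of $(\phi(v),\psi(v))$ and $(\phi(u),\psi(u))$. For $s=v$ and for $s=u$ one has
\[\psi(s)\,[\phi,1](v,u)-\phi(s)\,[\psi,1](v,u)=[\phi,\psi](v,u).\]
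So the third expression is $O(\alpha_N)\Delta$.
\end{proof}

\subsection{Existence by passing to the limit}

\begin{thm}\label{exist}
Assume \eqref{H} and \eqref{alpha}. Let $f_0$ be any compactly supported probability measure on $\R\times V$. Let $f^N_0$ be empirical measures, supported in a fixed compact subset of $\R\times V$, which converge weakly to $f_0$. Then there is a generalized solution starting from $f_0$ such that, along a subsequence, $f^N_t$ converges weakly to $f_t$ for every $t\ge0$ outside a countable set.

In particular, \eqref{kin} has a global generalized solution for every such $f_0$.
\end{thm}

\begin{proof}
The functions $T_N$ are $1$-Lipschitz, the $\Phi_N^\phi$ are equicontinuous by Lemma \ref{discrete}, and $\|\lambda_{N,\tau}\|\le1$. The supports are bounded, locally uniformly in $\tau$. Along a subsequence, therefore, $T_N\to T$ locally uniformly, $\kappa_{N,\tau}\rightharpoonup\kappa_\tau$ locally uniformly in $\tau$, and $\lambda_N\rightharpoonup\lambda$. Items 1--4 of Definition \ref{def} pass to the limit.

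Since $\dot T_N\rightharpoonup\dot T$ and the convergence of $\kappa_{N,\tau}$ is locally uniform in $\tau$, we have $\dot T_N\kappa_N^{v\phi}\rightharpoonup\dot T\kappa^{v\phi}$. By Lemma \ref{discrete}, $J_N^\phi\rightharpoonup J^\phi$ and $S_N^\phi\rightharpoonup S^\phi$, which gives \eqref{bal}. Lemma \ref{divcurl} and the last assertion of Lemma \ref{discrete} give \eqref{clos}. So $(T,\kappa,\lambda)$ is a generalized solution.

As $X_N\to X$ locally uniformly, $\mu_{N,\tau}\rightharpoonup\mu_\tau$ locally uniformly in $\tau$. In particular $\mu_0=f_0$. By \eqref{bony}, $T^{-1}(t)$ is a single point for all but countably many $t$. For such $t$, any $\tau_N$ with $T_N(\tau_N)=t$ converges to $\tau(t)$, and hence $f^N_t\rightharpoonup f_t$.
\end{proof}

\section{Uniqueness and concluding remarks}\label{s5}

In paragraphs \ref{pbound} and \ref{puniq} we assume that $\omega$ is locally Lipschitz. We denote by $L$ its Lipschitz constant on $[-3R,3R]$.

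\subsection{Propagation of boundedness}\label{pbound}

The main step is to show that an arbitrary generalized solution cannot concentrate instantaneously. Here all constants $C$ depend only on $R$ and $L$.

\begin{lem}\label{box}
There are $\eps_0\in(0,R]$ and $C_1\ge2$, depending only on $R$ and $L$, with the following property. Consider a generalized solution with $f_0\in L^\infty$. Let $K,\ell>0$ and $t_1=T(\tau_1)$ satisfy $K\ell\le\eps_0$, $Kt_1\le\eps_0$ and
\begin{equation}\label{boot}
\rho_t([x-\ell,x+\ell])\le K\ell\qquad\text{for all }x\in\R,\ t\le t_1 .
\end{equation}
Then every box $B=\{|x-x_1|\le\ell,\ |v-v_1|\le K\ell\}$ with $v_1\in V$ satisfies
\[\mu_{\tau_1}(B)\le C_1\|f_0\|_\infty K\ell^2 .\]
\end{lem}

\begin{proof}
\textbf{Step 1: an approximate first integral.} Let $\tom$ be an even polynomial with $\tom(0)=0$ and $|\tom'|\le L+1$ on $[-3R,3R]$. It can be chosen as close to $\omega$ as we wish, uniformly on that interval. Define a reference curve on $[0,\tau_1]$ by $(x_0,v_0)(\tau_1)=(x_1,v_1)$ and
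\[\dot x_0=\dot Tv_0,\qquad\dot v_0=-\dot T\int\eta_\ell(x_0-x')(v_0-u')\,\tom(v_0-u')\dd\mu_\tau(x',u').\]
By \eqref{boot}, $\int\eta_\ell(x_0-x')\dd\mu_\tau\le CK$. So $|\dot v_0|\le CK\dot T$ as long as $|v_0|\le2R$, and this remains true on $[0,\tau_1]$ if $\eps_0$ is small.

Set $\xi:=X-x_0$ and take $y=x_0$ in \eqref{beta}. For a polynomial $Q$, let
\[c[Q]:=\int\beta\,Q(v-u')\dd\kappa_\tau(z',u').\]
Expanding $Q(v-u')$ in powers of $u'$ shows that this is an observable. By \eqref{Dc},
\begin{align}
Ec[Q]={}&Q(v-u)-\omega(v-u)\,c[Q'],\label{EQ}\\
Dc[Q]={}&-\dot T\int\eta_\ell(x_0-x')(v_0-u')\,Q(v-u')\dd\mu_\tau(x',u')\notag\\
&+\int\beta\,\omega(u'-u'')\frac{Q'(v-u')-Q'(v-u'')}{u'-u''}\dd\lambda_\tau(z',u',u'').\label{DQ}
\end{align}
By \eqref{boot} and the support property of $\beta$,
\begin{equation}\label{small}
|c[Q]|\le CK(|\xi|+\ell)\qquad\text{for }Q\in\{1,\mathrm{id},\tom,\tom'\}.
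\end{equation}
We define
\[b:=\frac{v-v_0+c[\tom]}K,\qquad q:=c[\mathrm{id}],\qquad d:=\sqrt{\xi^2+b^2+\ell^2}.\]
For $\omega\equiv1$, the quantity $v+c[\omega]$ would be the first integral of \cite{AC}, up to a function of time. By \eqref{small}, at time $\tau_1$ we have $d\le C_2\ell$ whenever $(X,v)\in B$, where $C_2$ depends only on $R$ and $L$. We fix $a:=6C_2+4$.

\smallskip
\textbf{Step 2: collisions near the reference curve.} Let $\nu(\tau):=\lambda_\tau(\{|\xi|\le a\ell\})$. Take a smooth $\chi\ge0$, equal to $1$ on $[-a,a]$ and supported in $[-2a,2a]$, and consider $\Psi=\chi(\xi/\ell)\,q$.

Since $\omega$ is even and $c[1]$ does not depend on $v$, \eqref{EQ} gives $\widehat{E\Psi}=2\chi(\xi/\ell)$. The last term of \eqref{DQ} vanishes for $Q=\mathrm{id}$, so $|Dq|\le CK\dot T$. Hence $|\Psi|\le CK\ell$ and $|D\Psi|\le CK\dot T$, and both vanish outside a set of $\kappa_\tau$-measure at most $CK\ell$. Lemma \ref{chain} yields
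\begin{equation}\label{tube}
\int_0^{\tau_1}\nu\dd\tau\le CK^2\ell\,(t_1+\ell)\le C\eps_0K\ell .
\end{equation}

\smallskip
\textbf{Step 3: a monotone observable.} We work in the region $\{d\le a\ell\}$. There, $|v-v_0|\le CK\ell$ by \eqref{small}, and $\beta=0$ unless $|X(\tau,z')-x_0|\le a\ell$. We have $D\xi=\dot T(v-v_0)$. The equation for $v_0$, formula \eqref{DQ} and the bound $\omega(r)\le L|r|$ give
\[K|Db|\le\dot T\int\eta_\ell(x_0-x')\,|v_0-u'|\,\big|\tom(v_0-u')-\tom(v-u')\big|\dd\mu_\tau+C\nu\le CK^2\ell\,\dot T+C\nu .\]
Therefore
\[|Dd|+\ell\,|Dq|\le C\big(K\ell\,\dot T+\nu/K\big).\]
Next, $E\xi=0$ and $K\,Eb=(\tom-\omega)(v-u)-\omega(v-u)\,c[\tom']$. So \eqref{small} gives
\[\Big|Ed-\frac b{Kd}(\tom-\omega)(v-u)\Big|\le C\ell\,|v-u|,\qquad|Eq-(v-u)|\le CK\ell\,|v-u| .\]
Set
\[\mathcal D:=d+M\ell\,q+M'\int_0^\tau\big(K\ell\,\dot T+\nu/K\big).\]
We choose $M$ large, then $M'$ large, then $\eps_0$ small, all in terms of $R$ and $L$. In the region $\{d\le a\ell\}$ we then have
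\begin{equation}\label{mono}
D\mathcal D\ge0,\qquad E\mathcal D=\frac b{Kd}(\tom-\omega)(v-u)+(v-u)\,e(v,u)\quad\text{with }e\ge0 .
\end{equation}
Moreover, by \eqref{small} and \eqref{tube}, we have everywhere on $[0,\tau_1]$
\begin{equation}\label{equiv}
\tfrac12d\le\mathcal D\le\tfrac32d+\ell .
\end{equation}

\smallskip
\textbf{Step 4: conclusion.} Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,a/4]$ and to $0$ on $[a/2,\infty)$. Put $\Psi=\theta(\mathcal D/\ell)$. By \eqref{equiv}, $\Psi$ is supported in $\{d\le a\ell\}$, and $\Psi=1$ at time $\tau_1$ whenever $(X,v)\in B$.

By \eqref{mono}, $D\Psi\le0$, and the term containing $e$ contributes nonpositively to $\widehat{E\Psi}$. Since $\tom-\omega$ is even, we get for $v\ne u$
\[\widehat{E\Psi}\le(\tom-\omega)(v-u)\,\frac{\Theta(v)-\Theta(u)}{v-u},\qquad\Theta:=\theta'(\mathcal D/\ell)\,\frac b{K\ell d}.\]
As $K\partial_vb=1+c[\tom']$ and $\partial_vq=c[1]$, the derivative $\partial_v\Theta$ is bounded by a constant $C_{K,\ell}$ which does not depend on $\tom$. Thus $\widehat{E\Psi}\le C_{K,\ell}\|\tom-\omega\|_\infty$, and by continuity this also holds for $v=u$. Lemma \ref{chain} now gives
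\[\mu_{\tau_1}(B)\le f_0\big(\{|x-x_0(0)|\le a\ell,\ |v-v_0(0)|\le CK\ell\}\big)+\tau_1C_{K,\ell}\|\tom-\omega\|_\infty .\]
The first term is at most $C\|f_0\|_\infty K\ell^2$, and the second can be made arbitrarily small.
\end{proof}

\begin{prop}\label{bounded}
There are $c_0,C>0$, depending only on $R$ and $L$, such that every generalized solution with $f_0\in L^\infty$ satisfies $\|f_t\|_\infty\le C\|f_0\|_\infty$ for $0\le t\le c_0/\|f_0\|_\infty$.
\end{prop}

\begin{proof}
Let $K:=4RC_1\|f_0\|_\infty$ and $t_0:=\eps_0/K$. Fix $\ell\le\eps_0/K$ and set $m(t):=\sup_x\rho_t([x-\ell,x+\ell])$. Initially $m(0)\le4R\ell\|f_0\|_\infty\le K\ell/2$.

Suppose that $m\le K\ell/2$ on $[0,t]$. Since mass moves with speed at most $R$, we have $m\le K\ell$ on $[0,t+\ell/R]$. Cover $V$ by at most $2R/(K\ell)$ intervals of radius $K\ell$. Lemma \ref{box} then gives
\[m\le2RC_1\|f_0\|_\infty\ell=K\ell/2\qquad\text{on }[0,\min(t+\ell/R,t_0)].\]
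By induction, \eqref{boot} holds up to $t_0$. So the conclusion of Lemma \ref{box} holds for all small $\ell$, and this is the desired bound on the density.
\end{proof}

\subsection{Weak-strong uniqueness}\label{puniq}

A \emph{bounded weak solution} on $[0,t_1]$ is a weakly continuous curve of probability densities, uniformly bounded and supported in a fixed compact subset of $\R\times V$, which solves \eqref{kin} in the sense of distributions. Compactly supported classical solutions are of this type, since their velocity support does not grow \cite{ACI}.

\begin{lem}\label{uniqb}
Two bounded weak solutions $f^0$ and $f^1$ with the same initial datum $f_0$ coincide.
\end{lem}

\begin{proof}
It suffices to prove this on a short time interval whose length depends only on the bounds of $f^0$ and $f^1$. Constants may now depend on these bounds. We modify $\omega$ outside $[-2R,2R]$ so that it has compact support, and we set $F[g]:=-W'\star_vg$ and $A[g]:=\omega\star_vg$. Note that $\omega\star_v(vg)=vA[g]+F[g]$. Hence, for bounded functions $g,p,e$ supported in $\{v\in V\}$,
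\begin{equation}\label{null}
\partial_tg+v\partial_xg+\partial_vp=e\quad\Longrightarrow\quad(\partial_t+v\partial_x)A[g]+\partial_xF[g]=\omega\star_ve-\omega'\star_vp .
\end{equation}

\textbf{Step 1: Lipschitz flows.} For $s\in[0,1]$, let $F$ and $A$ be $F[g]$ and $A[g]$ for $g=\eta_\ell\star(sf^1+(1-s)f^0)$. Let $Z^{s,\ell}$ be the flow of $(v,F)$. The functions $F$, $A$, $\partial_vF$ and $\partial_vA$ are bounded uniformly in $\ell$. By \eqref{null}, along trajectories,
\[\frac{\mathrm d}{\mathrm dt}A=-\partial_xF+O(1).\]
(Here and below, differentiation along trajectories is justified by a further mollification in $t$ and $v$.) If $(\xi,\zeta)$ solves the linearized equations $\dot\xi=\zeta$, $\dot\zeta=\partial_xF\,\xi+\partial_vF\,\zeta$, then $y:=\zeta+A\xi$ satisfies $|\dot y|\le C(|\xi|+|\zeta|)$. So the flows are Lipschitz uniformly in $\ell$, and
\begin{equation}\label{jac}
\nabla_{x,v}Z_t^{s,\ell}=\begin{pmatrix}1&0\\O(1)&1\end{pmatrix}+O(t).
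\end{equation}

For $i=0,1$, let $Z^i=(X^i,V^i)$ be a locally uniform limit of $Z^{i,\ell}$ as $\ell\to0$. Test the equation for $f^i$ against a smooth function transported by $Z^{i,\ell}$. Its gradient is bounded uniformly in $\ell$, and $\eta_\ell\star F[f^i]\to F[f^i]$ in $L^1$. We conclude that $f^i_t=(Z^i_t)_\#f_0$. Also $\dot X^i=V^i$ and $|\dot V^i|\le C$.

\smallskip
\textbf{Step 2: the difference of the forces.} Let $\delta(t):=\sup_{t'\le t}\|Z^1_{t'}-Z^0_{t'}\|_\infty$, so that $|X^1_t-X^0_t|\le\int_0^t\delta$. By \eqref{jac}, for small $t$ the maps $\bar Z^s=(\bar X^s,\bar V^s):=sZ^1+(1-s)Z^0$ are uniformly bi-Lipschitz. They therefore push bounded densities to bounded densities.

Let $g$, $e$ and $p$ be the averages over $s\in[0,1]$ of the images under $\bar Z^s_t$ of
\[(X^1-X^0)f_0,\qquad(V^1-V^0)f_0,\qquad(X^1-X^0)\,\partial_t\bar V^s\,f_0,\]
respectively. Then $|g|+|p|\le C\int_0^t\delta$ and $|e|\le C\delta(t)$. Moreover
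\[f^1-f^0=-\partial_xg-\partial_ve,\qquad\partial_tg+v\partial_xg+\partial_vp=e .\]
With $a:=A[g]$, we deduce from \eqref{null} that
\[F[f^1]-F[f^0]=(\partial_t+v\partial_x)a+O(\delta(t)),\qquad|a|+|\partial_va|\le C\int_0^t\delta .\]

\smallskip
\textbf{Step 3: conclusion.} The derivative $(\xi,\zeta):=\partial_sZ^{s,\ell}$ vanishes at $t=0$. It solves the linearized equations with the additional force $\eta_\ell\star(F[f^1]-F[f^0])$. By Step 2, $y:=\zeta+A\xi-\eta_\ell\star a$ satisfies $|\dot y|\le C(|\xi|+|\zeta|+\delta)$. Gronwall's lemma gives $|\xi|+|\zeta|\le C\int_0^t\delta$. Integrating in $s$ and letting $\ell\to0$, we obtain $\delta(t)\le C\int_0^t\delta$. Hence $\delta=0$.
\end{proof}

\begin{thm}\label{unique}
Assume \eqref{H}, with $\omega$ locally Lipschitz, and let $f_0\in L^\infty$. Let $t_*$ be the supremum of the times $t_1$ such that a bounded weak solution starting from $f_0$ exists on $[0,t_1]$. Then $t_*>0$, this solution $g$ is unique, and every generalized solution starting from $f_0$ equals $g$ on $[0,t_*)$. If $t_*<\infty$, then
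\[\|g_t\|_\infty\ge\frac{c_0}{t_*-t}\qquad\text{for all }t<t_* .\]
\end{thm}

\begin{proof}
Let $f$ be a generalized solution starting from $f_0$; one exists by Theorem \ref{exist}. By Propositions \ref{bounded} and \ref{weak} and by left continuity, $f$ is a bounded weak solution on $[0,c_0/\|f_0\|_\infty]$. So $t_*>0$, and $g$ is unique by Lemma \ref{uniqb}.

If $f_t=g_t$, then shifting $\tau$ by $\tau(t)$ produces a generalized solution starting from $g_t$. Hence $f$ is a bounded weak solution on $[t,t+c_0/\|g_t\|_\infty]$. This shows that $t_*\ge t+c_0/\|g_t\|_\infty$, and that $f=g$ on this interval. Finitely many such steps cover any $[0,t_1]$ with $t_1<t_*$.
\end{proof}

\subsection{Failure of uniqueness for measure data}

\begin{thm}\label{nonunique}
Let $W(v)=\sigma|v|^3/3$, with $\sigma>0$ small enough. There is a compactly supported probability measure $f_0$, with a $C^\infty$ spatial density, from which start two generalized solutions that differ for all $t>1$. Both are limits of the particle system \eqref{rule}.
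\end{thm}

\begin{proof}
Let $\eps:=\sigma/3$ and $(e_1,e_2,e_3):=(1,0,-1)$. Let $\rho_0$ be a smooth density giving mass $1/3$ to each of the intervals $\{|x+e_j|\le\eps^3\}$, and set $f_0:=\rho_0(\mathrm dx)\,\delta_{-x}(\mathrm dv)$. For $N=3n$, approximate $f_0$ by three groups of $n$ distinct particles with $v=-x$, one group in each interval. Then translate the second group by $a=\pm1/N$. Both signs give approximations of $f_0$.

We exchange the labels at each collision. Particles then pass through each other, and a crossing changes $v$ into $v-\frac\sigma N(v-u)$. Below the threshold $\eps_N$, which can only be reached inside a group, it changes nothing.

\smallskip
\textbf{Step 1: the velocities.} Suppose that, so far, the velocities in each group $j$ have stayed within $\Lambda\le1/4$ of $e_j$. Then two particles from different groups have crossed at most once. For a particle $i$ of group $j$ and for $l\neq j$, let $n_l(i)\le n$ be the number of particles of group $l$ that it has crossed. This is the number of those lying on a given side of $i$, so it is the same for two neighbours from group $j$. Set
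\[w_i:=v_i+\frac\sigma N\sum_{l\ne j}n_l(i)\,(e_j-e_l).\]
A collision inside the group replaces two of the $w_i$ by convex combinations of them. A collision with another group changes $w_i$ by at most $2\Lambda\sigma/N$, and raises one $n_l(i)$ by one. So, for each sign, the maximum over the group of
\[\pm(w_i-e_j)-2\Lambda\frac\sigma N\sum_ln_l(i)\]
does not increase. It follows that $|w_i-e_j|\le\eps^3+4\eps\Lambda$. Since $|v_i-w_i|\le3\eps$, induction on the collisions shows that $\Lambda=5\eps$ is admissible for all times, provided $\eps\le1/20$. Hence
\begin{equation}\label{expand}
v_i=e_j-\frac\sigma N\sum_{l\ne j}n_l(i)\,(e_j-e_l)+O(\eps^2).
\end{equation}

\smallskip
\textbf{Step 2: the order of the crossings.} There is no collision before time $1-2|a|$. At time $1+s|a|$ with $|s|\le2$, the particles of group $j$ are at $|a|(se_j+O(\eps))$, shifted by $a$ if $j=2$. So the groups cross during three disjoint time intervals. The order is $12,13,23$ if $a<0$, and $23,13,12$ if $a>0$.

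\smallskip
\textbf{Step 3: the final momentum.} After time $1+2|a|$, the mean velocity of the first group has changed by $-\eps(r_{12}+r_{13})$. Here $r_{1l}$ is the average relative velocity over the $n^2$ crossings between groups $1$ and $l$. We compute it from \eqref{expand}.

Over these crossings, the counters which refer to groups $1$ and $l$ take each value $0,\dots,n-1$ equally often, whatever the sign of $a$. The counters which refer to the remaining group are equal to $0$ or to $n$. By Step 2, their contribution to $(r_{12},r_{13})$ is $(0,-\eps)$ if $a<0$, and $(-\eps,-\eps)$ if $a>0$. So the two final mean velocities differ by $\eps^2+O(\eps^3)$, uniformly in $N$.

We apply Theorem \ref{exist} to both sequences. For small $\eps$, the two limits have different values of $\int_{v>1/2}v\dd f_t$ for almost every $t>1$, with a difference bounded away from zero. By left continuity, they differ for all $t>1$.
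\end{proof}

\subsection{Concluding remarks}

\subsubsection*{Selection of solutions}

The datum of Theorem \ref{nonunique} is compactly supported and has an atomless spatial marginal, as required in \cite{AC}. Both solutions come from the particle dynamics. Hence no admissibility condition satisfied by all particle limits can restore uniqueness, and the passage to a subsequence in Theorem \ref{exist} cannot be avoided. We have not addressed whether $t_*$ can be finite, nor whether solutions starting from bounded data could branch after $t_*$.

\subsubsection*{Other potentials, higher dimensions}

The condition $\omega(0)=0$ leaves out the quadratic potential, so our results complement those of \cite{AC}. For $2<\gamma<3$, existence and Proposition \ref{weak} hold, but our uniqueness proof does not apply: it needs $\omega$ to be Lipschitz in order to bound the last term of \eqref{DQ}. Finally, the hard rod coordinate and Lemma \ref{divcurl} both rely on the order of the real line, and we do not know of a substitute in higher dimensions.

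\begin{thebibliography}{99}

\bibitem{A} M. Agueh, Local existence of weak solutions to kinetic models of granular media, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 917--959.

\bibitem{AC} M. Agueh, G. Carlier, Generalized solutions of a kinetic granular media equation by a gradient flow approach, arXiv:1506.05520.

\bibitem{ACI} M. Agueh, G. Carlier, R. Illner, Remarks on a class of kinetic models of granular media: asymptotics and entropy bounds, \emph{Kinet. Relat. Models} 8 (2015), 201--214.

\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{BC} D. Benedetto, E. Caglioti, The collapse phenomenon in one-dimensional inelastic point particle systems, \emph{Physica D} 132 (1999), 457--475.

\bibitem{BCP} D. Benedetto, E. Caglioti, M. Pulvirenti, A kinetic equation for granular media, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 31 (1997), 615--641. Erratum, \emph{M2AN} 33 (1999), 439--441.

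\bibitem{BP} D. Benedetto, M. Pulvirenti, On the one-dimensional Boltzmann equation for granular flows, \emph{M2AN} 35 (2001), 899--905.

\bibitem{BDS} C. Boldrighini, R. L. Dobrushin, Yu. M. Sukhov, One-dimensional hard rod caricature of hydrodynamics, \emph{J. Stat. Phys.} 31 (1983), 577--616.

\bibitem{B} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann en dimension 1 d'espace, \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, Saint-Jean-de-Monts, 1987.

\bibitem{BBCR} F. Bouchut, Y. Brenier, J. Cortes, J.-F. Ripoll, A hierarchy of models for two-phase flows, \emph{J. Nonlinear Sci.} 10 (2000), 639--660.

\bibitem{BR} A. Bressan, F. Rampazzo, On differential systems with vector-valued impulsive controls, \emph{Boll. Un. Mat. Ital. B} (7) 2 (1988), 641--656.

\bibitem{CHMR} J. A. Carrillo, J. Hu, Z. Ma, T. Rey, Recent development in kinetic theory of granular materials: analysis and numerical methods, arXiv:2001.11206.

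\bibitem{CSWX} J. A. Carrillo, R. Shu, L. Wang, W. Xu, To blow-up or not to blow-up for a granular kinetic equation, arXiv:2403.12735.

\bibitem{HJ} M. Hauray, P.-E. Jabin, $N$-particles approximation of the Vlasov equations with singular potential, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 489--524.

\bibitem{JR} P.-E. Jabin, T. Rey, Hydrodynamic limit of granular gases to pressureless Euler in dimension 1, arXiv:1602.09103.

\bibitem{MY} S. McNamara, W. R. Young, Kinetics of a one-dimensional granular medium in the quasielastic limit, \emph{Phys. Fluids A} 5 (1993), 34--45.

\bibitem{P} J. K. Percus, Exact solution of kinetics of a model classical fluid, \emph{Phys. Fluids} 12 (1969), 1560--1563.

\bibitem{T} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979, 136--212.

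\end{thebibliography}

\end{document}
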